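# Density wave sequences in the spin-1 extended Bose-Hubbard model beyond mean field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how Mott insulating (MI) and density wave (DW) ground states of spin-1 lattice bosons succeed one another as the nearest neighbour repulsion $V$ grows. The results are proved for the full quantum model at small hopping $t$. In the antiferromagnetic case an even Mott lobe is lost in a single first order transition at $zV=U_0+O(t^2)$, rather than at the reported value $U_0+2U_2$. At half-integer filling and small $U_2/U_0$, nematic correlations create intermediate phases that mean field theory misses. These are exactly DW(4,1) and DW(6,1) on the square lattice, joined by DW(6,3) and DW(8,1) on the cubic lattice. In the ferromagnetic case the transition is direct on hypercubic lattices but splits into a complete staircase on the honeycomb lattice.

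## I. INTRODUCTION

Atoms in optical lattices realize the Bose-Hubbard model and its Mott transition [1]. With hyperfine spin one [2], the Mott lobes acquire singlet or nematic character according to the parity of the filling [3]. Dipolar atoms add an intersite repulsion [4], which favours checkerboard density waves.

Nabi and Basu [5] combined these ingredients in a mean field study. They concluded that singlet and nematic density waves take over the odd and even Mott lobes at $zV=U_0-2U_2$ and $zV=U_0+2U_2$. In their approximation the energy of an insulator does not depend on $t$. It therefore cannot decide between patterns that are degenerate at $t=0$.

Work beyond mean field theory has concentrated on spinless bosons. Iskin and Freericks [6] obtained insulating energies through third order in $t$, assuming $zV<U$. Monte Carlo studies at low filling found the same phases on the square and honeycomb lattices [7]. Quantum Pirogov-Sinai theory proves the stability of finitely many classical patterns [8], including patterns selected by quantum fluctuations [9,10]. It reaches spin-degenerate patterns at intermediate temperatures [11], but not in the ground state. A Peierls argument for gapless magnets with a $\mathbb Z_2$ symmetry was given in Ref. [12].

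Here we show that arbitrarily many patterns meet at one value of $V$ as the filling grows, and that they remain degenerate through third order in $t$. We resolve this degeneracy at fourth order and prove that the selected patterns have long range order. To our knowledge the resulting sequences have not been obtained before, even for spinless bosons.

Section II introduces the model and its atomic limit. Section III states the phase diagram and proves it. Section IV concludes.

## II. MODEL

The Hamiltonian is that of Ref. [5], without a trap:

$$
H=-t\sum_{\langle ij\rangle}T_{ij}+V\sum_{\langle ij\rangle}n_in_j+\sum_i\Big[\frac{U_0}{2}n_i(n_i-1)+\frac{U_2}{2}(\mathbf S_i^2-2n_i)-\mu n_i\Big],\tag{1}
$$

with $T_{ij}=\sum_\sigma a^\dagger_{i\sigma}a_{j\sigma}+\text{h.c.}$ The lattice is a torus of even side $L$, with $N_b$ bonds, sublattices $A,B$ and coordination number $z$. It is hypercubic of dimension $d\ge2$ or, in the ferromagnetic case, also honeycomb. Occupations are not truncated. The ground state energy per bond as $L\to\infty$ is denoted by $e(V)$ and is concave in $V$.

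In the antiferromagnetic (AF) case we take $0<U_2<U_0/2$ and put $U=U_0$. A site with $n$ atoms has spin $S=n,n-2,\dots$, like a three dimensional oscillator. The Cartesian operator $a_\alpha^\dagger$ multiplies the spherical harmonic by the unit vector component $\hat r_\alpha$, with the radial factor

$$
\sqrt{n+S+3}\quad(S\to S+1),\qquad \sqrt{n-S+2}\quad(S\to S-1).\tag{2}
$$

In the ferromagnetic case we take $-U_0<U_2\le0$ and put $U=U_0+U_2$. This case reduces to spinless bosons with on-site repulsion $U$ (compare Ref. [13]). To see this, assign to a state $\Psi$ the spinless amplitudes $\psi(\{n\})=\|P_{\{n\}}\Psi\|$, where $P_{\{n\}}$ fixes all occupations. A hop has norm at most $\sqrt{(n_i+1)n_j}$ and $S_i\le n_i$, so this does not raise the energy. Fully polarized states give equality. Every ground state thus has the occupation statistics of a spinless ground state.

At $t=0$ we share each on-site term equally among the $z$ bonds at that site. Write $M=n_A+n_B$ and $k=(n_A-n_B)/2$. With the smallest allowed spins, $z$ times the AF bond energy is

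$$
\frac{U+zV}{4}M^2-\Big(\mu+\frac U2+U_2\Big)M+(U-zV)k^2+U_2N_{\rm odd},\tag{3}
$$

where $N_{\rm odd}$ counts the odd numbers among $n_A,n_B$. For spinless bosons the explicit $U_2$ terms are absent. A checkerboard pattern minimizes all bonds at once. We call it DW$(n_A,n_B)$, or MI$(m)$ if $n_A=n_B=m$.

At fixed $M$, Eq. (3) gives the following.

- For $zV>U$ the minimizer is DW$(M,0)$.
- For $zV<U$ it has the smallest $|k|$, with one exception. In the AF case with $M=2m$ and $m$ odd, DW$(m+1,m-1)$ wins for $U_0-2U_2<zV<U_0$.
- At $zV=U$ all patterns are degenerate, except that for even $M$ in the AF case both occupations must be even.

In particular, MI(2) meets DW(4,0) at $zV=U_0$. The value $U_0+2U_2$ of Ref. [5] marks its crossing with DW(3,1), which is never a minimizer.

At both thresholds the minimum over $k$ is strictly convex in $M$, so each $M$ occupies a window of $\mu$. We fix $\mu$ and a compact interval $I$ of positive $V$ on which all minimizers have the same $M\ge1$. The endpoints of $I$ are taken away from the thresholds.

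## III. RESULTS

Let $D=U-U/z$ and

$$
\chi=\begin{cases}\dfrac{2}{3(D+2U_2)}&\text{AF, }M\text{ even},\\[2mm] \dfrac29\Big(\dfrac1D+\dfrac{2}{D+3U_2}\Big)&\text{AF, }M\text{ odd},\\[2mm] 2/D&\text{ferromagnetic}.\end{cases}\tag{4}
$$

**Theorem.** Fix a small $\eta_*>0$. For all sufficiently small $t>0$, finitely many points divide $I$ into open intervals, each carrying one pattern $(n_A,n_B)$. At each $V$ in such an interval, every ground state of every large enough torus satisfies

$$
\mathrm{Prob}\big[(n_i,n_j)=(n_A,n_B)\text{ or }(n_B,n_A)\big]\ge1-\eta_*\quad\text{for all }i\in A,\ j\in B.\tag{5}
$$

In the AF case this event may also require spin 0 at even occupation and spin 1 at odd occupation. At each dividing point $de/dV$ jumps. With increasing $V$, the transitions are those of the following list that fall in $I$.

**(a)** In the AF case with $M=2m$ and $m$ odd, MI$(m)\to$ DW$(m+1,m-1)$ occurs at $zV=U_0-2U_2+O(t^2)$. All other transitions, in every case, lie at

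$$
zV=U+z\chi t^2+O(t^4).\tag{6}
$$

**(b)** In the AF case with $M=2m\ge4$, exactly one transition occurs at (6). It leads to DW$(2m,0)$, from MI$(m)$ if $m$ is even and from DW$(m+1,m-1)$ if $m$ is odd.

**(c)** In the AF case with odd $M\ge3$, let $U_2/U_0$ be below a positive constant depending on $M$. On the square and cubic lattices DW$(\frac{M+1}2,\frac{M-1}2)\to$ DW$(M,0)$ is direct, with exactly these exceptions:

| $M$ | Lattice | Sequence |
|---|---|---|
| 5 | square, cubic | DW(3,2) → DW(4,1) → DW(5,0) |
| 7 | square, cubic | DW(4,3) → DW(6,1) → DW(7,0) |
| 9 | cubic | DW(5,4) → DW(6,3) → DW(8,1) → DW(9,0) |

**(d)** In the ferromagnetic case with $M\ge2$, the least modulated pattern passes directly to DW$(M,0)$ on hypercubic lattices. On the honeycomb lattice every pattern with $n_A+n_B=M$ occurs, in order of increasing $n_A-n_B\ge0$. Each intermediate phase has width

$$
\Delta V=\frac{81}{40}(n_A-n_B)\frac{t^4}{U^3}+o(t^4).\tag{7}
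$$

We first prove that ground states are ordered. We then show that fourth order perturbation theory selects the pattern, and finally evaluate it. Constants $C,c>0$ are independent of $t$ and $L$.

### Long range order

Fix $V^0\in I$ and write $s_i=(n_i,S_i)$, or $s_i=n_i$ for spinless bosons. Let $\phi_b\ge0$ be the energy of the bond $b=\langle ij\rangle$ at $t=0$ and $V=V^0$, measured from its minimum. Call $b$ *good* if $\phi_b=0$ and *bad* otherwise. We choose units so that $\phi_b\ge1$ on bad bonds. The quantities $1+\phi_b$ and $(1+n_i+n_j)^2$ are comparable.

Give each site the label $p_i=n_i$ on $A$ and $p_i=M-n_i$ on $B$. The ends of a good bond have equal labels, and a pattern is specified by its label $p$.

Shift the ground state energy of the torus to zero. Then $H=\sum_b(\phi_b+w_b)$, where

$$
\big\|(1+\phi_b)^{-1/2}w_b(1+\phi_b)^{-1/2}\big\|\le\theta=C(t+|V-V^0|).\tag{8}
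$$

**Lemma 1.** For small $\theta$, every ground state obeys $\langle\phi_b\rangle\le\eta$ and $\mathrm{Prob}(p_i\ne p_j)\le\eta$ for all $b,i,j$, where $\eta=C\theta^{1/(2z)}$.

The proof combines an induction on volume in the spirit of Ref. [14], exponential localization and Herbst's argument [15], and the dead leaves construction [16]. It needs no spin gap.

*Proof.* For a set of sites $W$, freeze the variables $s_i$ outside $W$ to values $\tau$. Let $\partial W$ be the set of bonds with exactly one end in $W$. Let $E$ be the lowest eigenvalue of

$$
H_{W,\tau}=\sum_{b\subset W}(\phi_b+w_b)+\frac12\sum_{b\in\partial W}\phi_b .
$$

Call $(W,\tau)$ *admissible* if no bad bond with both ends frozen lies within distance 3 of $W$. For a small constant $\epsilon$, independent of $\theta$, we show by induction on $|W|$ that admissible pairs satisfy

$$
H_{W,\tau}\ge-\epsilon|\partial W|.\tag{9}
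$$

Assume (9) for all proper subsets of $W$, and suppose that $E\le-\epsilon|\partial W|$. The whole torus satisfies this last condition with equality. Let $\psi$ be a ground state of $H_{W,\tau}$.

*Step 1: bad bonds cost energy.* Let $\Gamma$ be a nonempty set of bonds touching $W$. Let $\Phi_\Gamma$ be the sum of $\phi_b$ over bonds that touch $W$ and share a site with $\Gamma$.

Measure and freeze $s_i$ at all sites of $W$ within distance 3 of $\Gamma$. Whenever a bad bond has both ends frozen, also freeze the sites of $W$ within distance 3 of it. Continue until nothing changes. The outcome $\xi$ consists of the newly frozen set $F$ and the values on it, and its projector $P_\xi$ acts only on $F$.

This leaves a smaller admissible pair $(W',\tau')$. Let $\Phi$ be the sum of $\phi_b$ over bonds touching $W$ but not $W'$. Then $\Phi\ge\Phi_\Gamma$ and $|F|\le C(|\Gamma|+\Phi)$.

A term $w_b$ commutes with each $P_\xi$ whose set $F$ does not touch $b$. It therefore commutes with the sum of the remaining projectors. On the range of that sum we use $\phi_b+w_b\ge\frac12\phi_b-\theta$, and obtain

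$$
H_{W,\tau}\ge\sum_\xi P_\xi\big(H_{W',\tau'}+\tfrac12\Phi-z\theta|F|\big).
$$

Apply (9) to $W'$, using $|\partial W'|\le|\partial W|+z|F|$. For $\theta\le\epsilon$ and $\epsilon$ small,

$$
H_{W,\tau}-E\ge\tfrac14\Phi_\Gamma-C\epsilon|\Gamma|.\tag{10}
$$

*Step 2: bad bonds are rare.* Let $N_\Gamma$ count the bad bonds of $\Gamma$. Put $f=e^{\beta N_\Gamma}$ and $\varphi=f\psi$, and let $\langle\cdot\rangle_\beta$ be the normalized expectation in $\varphi$. The eigenvalue equation gives

$$
\langle\varphi,(H_{W,\tau}-E)\varphi\rangle=\sum_{b\subset W}\langle\varphi,(w_b-fw_bf^{-1})\varphi\rangle .
$$

Only bonds sharing a site with $\Gamma$ contribute, and at most $2z$ factors of $f$ fail to commute with a given $w_b$. Define $\beta_0$ by $\theta e^{2z\beta_0}=\epsilon$. For $0\le\beta\le\beta_0$, Eq. (8) yields

$$
\langle H_{W,\tau}-E\rangle_\beta\le2\epsilon\big(2z|\Gamma|+\langle\Phi_\Gamma\rangle_\beta\big).
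$$

Together with (10), this gives $\langle N_\Gamma\rangle_\beta\le\langle\Phi_\Gamma\rangle_\beta\le|\Gamma|/2$ for small $\epsilon$. Integrating $\partial_\beta\ln\langle e^{2\beta N_\Gamma}\rangle=2\langle N_\Gamma\rangle_\beta$, we find $\langle e^{2\beta_0N_\Gamma}\rangle\le e^{\beta_0|\Gamma|}$. Hence

$$
\mathrm{Prob}(\text{all of }\Gamma\text{ is bad})\le e^{-\beta_0|\Gamma|},\qquad\langle\phi_b\rangle\le e^{-\beta_0}.\tag{11}
$$

The second bound is the case $\Gamma=\{b\}$ of $\langle\Phi_\Gamma\rangle_{\beta_0}\le|\Gamma|/2$.

*Step 3: labels agree.* Group bad bonds into clusters, joining two if they lie on a common elementary face. By admissibility, a cluster containing a bond that touches $W$ consists only of such bonds.

Consider the increments of the label along the bonds of one cluster, with zero assigned to all other bonds. They sum to zero around every face. If the cluster has diameter below $L/4$, they are therefore the gradient of a function vanishing outside a box around it. This uses dimension at least two.

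Let $i,j$ be joined by a path of bonds touching $W$, and add these functions along the path. We see that $p_i\ne p_j$ requires a cluster meeting the path that either has $i$ or $j$ in its box or has diameter at least $L/4$. In both cases a cluster of some size $r$ lies within distance $Cr$ of $i$ or $j$. There are at most $C^r$ such sets, so (11) gives

$$
\mathrm{Prob}(p_i\ne p_j)\le\sum_{r\ge1}(Ce^{-\beta_0})^r\le\eta.
$$

*Step 4: closing the induction.* Suppose $W$ is not the whole torus. Let $X$ be a connected component of $W$ containing a bond, and let $p$ be the label of a frozen neighbour. Define $g_i=(1+n_i)^2$ when $s_i$ differs from its value in pattern $p$, and $g_i=0$ otherwise. Steps 2 and 3 give $\langle g_i\rangle\le C\eta$ on $X$.

Cover the torus with copies of $X$, placed by independent uniformly random lattice symmetries that preserve the sublattices. These symmetries act transitively on bonds. Assign each site to the first copy covering it. On the part assigned to each copy, put the corresponding reduced state of $\psi$, and take the tensor product.

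Fix a bond and consider the first copy that touches it. Relative to that copy, the bond is uniformly distributed over the bonds touching $X$. If it lies inside $X$, it has the same energy as in $\psi$. Otherwise its ends come from different copies, and its mean energy is at most $C\eta$, by (8) and $\phi_b\le C(g_i+g_j)$. No state of the torus has negative energy, so

$$
\sum_{b\subset X}\langle\phi_b+w_b\rangle\ge-C\eta|\partial X|.
$$

Summing over components gives $E\ge-C\eta|\partial W|$. For small $\theta$ this contradicts $E\le-\epsilon|\partial W|$, which proves (9). Steps 1–3 applied to the whole torus now prove the lemma. ∎

Lemma 1 also forces the transitions to be first order. Project a ground state onto the value $p$ of the label at one site, and suppose this outcome has probability at least $\sqrt\eta$. At least one pattern has this property.

The projection fails to commute with only $z$ bond terms, so it raises the energy by an amount bounded independently of $L$. By Lemma 1, the normalized projected state has $\langle n_in_j\rangle=p(M-p)+O(\sqrt\eta)$ on every bond. Use it as a trial state at other values of $V$. If such an outcome occurs for arbitrarily large $L$, then $e$ has a supporting line at $V$ with slope $p(M-p)+O(\sqrt\eta)$.

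The integers $p(M-p)$ distinguish patterns up to exchange of the sublattices. Thus the monotone function $de/dV$ stays near these integers and must jump between them. Away from the jumps, all other labels have probability below $\sqrt\eta$ for large $L$.

Covering $I$ by finitely many small neighbourhoods proves (5) and the statement on spins. It also shows that $n_An_B$ decreases at each transition, and that transitions occur only near the thresholds of Sec. II.

### Selection of the pattern

Take $zV^0=U$ and $V=V^0+vt^2$ with $v$ bounded. Let $P$ project onto pattern $p$, and let $E_p$ be its energy at $t=0$. Let $G$ be the reduced resolvent of the $t=0$ Hamiltonian, positive on the excited states reached from $p$. With $T=\sum T_{ij}$, degenerate perturbation theory gives

$$
K_p=E_p-t^2PTGTP+t^4\big[(PTGTP)(PTG^2TP)-PTGTGTGTP\big],\tag{12}
$$

where we expand in $vt^2$ and discard orders beyond $t^4$. Odd orders vanish on a bipartite lattice. The two-hop operators are scalars, because they are rotation invariant and a good bond carries at most one nonzero spin. Let $\mathcal E_p$ be the lowest eigenvalue of $K_p$ per bond as $L\to\infty$.

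**Lemma 2.** For each $\kappa>0$ and small enough $t$, a pattern with $\mathcal E_p>\min_{p'}\mathcal E_{p'}+\kappa t^4$ is not a phase in the sense of (5).

*Proof.* The perturbation on a bond commutes with $n_i+n_j$. Where $n_i+n_j>M+2$, it is bounded by $\phi_b/2$. Delete it there, and replace $\phi_b$ there by $(1\pm\frac12)\phi_b$. This gives operators $H^-\le H\le H^+$ with classical parts $H_0^\pm$, bounded local perturbations and the same expansion (12).

We use the local block diagonalization of Ref. [10]. For a bounded Hermitian operator $O$ on a connected set $X$, let $H_X$ be the classical energy of the bonds touching $X$. Let $P_X$ project onto its kernel, and put $\bar P_X=1-P_X$. Then $Y_O=H_X^{-1}\bar P_XOP_X-\text{h.c.}$ satisfies

$$
[Y_O,H_0^\pm]=-\bar P_XOP_X-P_XO\bar P_X .
$$

Apply this term by term at orders $t,\dots,t^4$. We obtain a sum $Y$ of local terms of norm $O(t)$ such that

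$$
e^YH^\pm e^{-Y}=H_0^\pm+\sum_XP_XO_XP_X+\sum_X\bar P_XO_X\bar P_X+O(t^5N_b).\tag{13}
$$

The sets $X$ have bounded size and $\|O_X\|\le Ct$. The remainder estimate holds in norm, since the remainder consists of unitary conjugates of nested commutators of bounded local terms.

The second sum in (13) is at least $-CtH_0^\pm$. The first conserves every $s_i$, because a good configuration is fixed by its boundary values. On pattern $p$ the first sum equals $K_p$. Indeed, two block diagonalizations differ by a unitary $1+O(t)$ that does not mix patterns through fourth order. Such a unitary leaves $K_p$ unchanged to this order, because its lower order terms are scalars.

Trial states for $H^+$ now give $e\le\mathcal E_{\min}+Ct^5$.

For the lower bound, divide the torus into boxes made of unit cells, with sides between $\ell$ and $2\ell$. Drop the fourth order terms that cross box boundaries, at a cost $Ct^4N_b/\ell$. The lower order terms are individually scalar on each pattern and need not be cut.

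A box whose neighbourhood is entirely good, with label $p$, has energy per bond at least $\mathcal E_p-Ct^4/\ell$. Otherwise a product of copies of its ground state would undercut $\mathcal E_p$. Every other box is near a bad bond and loses at most $Ct\ell^d$. For fixed $\ell$ and small $t$, this loss is absorbed by $H_0^-$.

Let $N_\kappa$ count the sites whose label is one of the patterns excluded in the lemma. We have shown that

$$
e^YH^-e^{-Y}\ge N_b\big(\mathcal E_{\min}-Ct^4/\ell-Ct^5\big)+c\kappa t^4N_\kappa .
$$

Conjugation by $e^Y$ changes a one-site projector by $O(t)$. A ground state on a large torus therefore has $\langle N_\kappa\rangle/N_b\le C(\ell^{-1}+t)/\kappa+Ct$. Choosing $\ell$ large and then $t$ small excludes (5) for these patterns. ∎

Near $zV^0=U_0-2U_2$, stop the same transformation at first order and take $|V-V^0|\le t$. The remainder is $O(t^2N_b)$, and the hopping contributes nothing to the first sum in (13). A phase must then have its $t=0$ energy per bond within $O(t^2)$ of the minimum. This proves the first statement in (a).

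### Second order

For singlet patterns put $\nu=1/3$ and $\Delta=D+2U_2$. For spinless bosons put $\nu=1$ and $\Delta=D$. With $\delta=zV-U$, Eq. (2) gives the second order energy per bond

$$
-\nu t^2\left[\frac{n_A(n_B+1/\nu)}{\Delta-\delta/z+2k\delta}+\frac{n_B(n_A+1/\nu)}{\Delta-\delta/z-2k\delta}\right].\tag{14}
$$

The spinless expression is that of Ref. [6]. For odd $M$ in the AF case, a hop leaves the odd site with spin 0 or 2, with angular weights $1/3$ and $2/3$. At $\delta=0$ the energy is

$$
-\frac{t^2}{9}\left[\frac{2n_An_B+3M+6}{D}+\frac{2(2n_An_B+3M-3)}{D+3U_2}\right].\tag{15}
$$

At $\delta=0$ both expressions equal $-\chi t^2n_An_B$ plus a function of $M$. The classical energy depends on the pattern through $(V-V^0)n_An_B$. Second order therefore shifts the degeneracy point without splitting it.

Set $V=V^0+\chi t^2+ut^4$. Up to a common constant and higher orders,

$$
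\mathcal E_p=t^4\big[\mathcal G(k)-uk^2\big],\tag{16}
$$

with $\mathcal G$ independent of $u$. For large $|u|$, Lemma 2 selects the extreme patterns. Monotonicity of $n_An_B$ then proves (6).

By the same lemma, every vertex of the lower convex hull of the points $(k^2,\mathcal G(k))$ is a phase, and no point strictly above the hull is. The transitions occur at the slopes of the edges, up to $o(1)$ in $u$. Terms of $\mathcal G$ that are constant or proportional to $k^2$ affect neither the sequence nor the widths.

### Antiferromagnetic case, even $M$

We treat spinless bosons at the same time. At $V^0$, a fluctuation with $\sum_i\delta n_i=0$ costs

$$
\frac{V^0}{2}\sum_{\langle ij\rangle}(\delta n_i+\delta n_j)^2
$$

plus its spin energy. The denominators in (12) are thus independent of $k$.

In a closed process, each site performs a closed walk in the coordinates $(n+S,n-S)$. Each factor (2) therefore appears an even number of times. Four hops produce a monic quadratic in $n_A$ times a monic quadratic in $n_B$. This product vanishes for walks that leave the allowed occupations. The same holds for the spinless factors $\sqrt{n+1}$.

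The fourth order energy is consequently a symmetric polynomial of degree at most two in each of $n_A,n_B$. Expanding (14) to first order in $\delta$ adds only constant and $k^2$ terms. We may thus take

$$
\mathcal G(k)=c_4k^4,
$$

where $c_4$ is computed with all radial factors set to one.

A hop then shifts two occupations and multiplies by $\hat r_i\cdot\hat r_j$ (by 1 in the spinless case). Acting on the pattern $|0\rangle$, it creates a state of squared norm $\nu$ and energy $\Delta$. With $\Xi=T^2|0\rangle$, Eq. (12) becomes

$$
N_b\Delta^2c_4=\frac{4\nu^2N_b^2}{\Delta}-\langle\Xi,G\,\Xi\rangle .\tag{17}
$$

Distribute the first term as $4\nu^2/\Delta$ for each bond and $8\nu^2/\Delta$ for each unordered pair of distinct bonds. There are three kinds of contribution.

1. **A single bond** contributes strictly less than $4\nu^2/\Delta$.

2. **A pair of distinct bonds** gives four vectors in $\Xi$, one for each choice of directions, each of squared norm $4\nu^2$. Their mean energy is $2\Delta$. The charge cross term changes sign when one hop is reversed. A shared site has spin 2 with weight $2/3$, so the mean spin energy is $4U_2$, as for disjoint bonds. By convexity of $1/x$, the diagonal terms subtract at least $8\nu^2/\Delta$. The pair contributes at most zero.

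3. **Cross terms** arise only when four hops encircle a square, and they are positive in $\langle\Xi,G\Xi\rangle$. Two pairs of opposite sides give states of equal energy with overlap $4\nu^3$. Two routes across a diagonal also overlap by $4\nu^3$, in a state of energy $\Delta'=\Delta+U/z$.

On a hypercubic lattice there are $(z-2)/4$ squares per bond, each with four directed diagonals. Since $z\ge4$ implies $\Delta'\le4\Delta/3$, the routes across diagonals subtract, per bond,

$$
\frac{8(z-2)\nu^3}{\Delta'}\ge\frac{12\nu^3}{\Delta}\ge\frac{4\nu^2}{\Delta}.
$$

Hence $c_4<0$. Then $\mathcal G$ is strictly concave in $k^2$, and only the two extreme patterns lie on the hull. This proves (b) and the hypercubic part of (d).

### Antiferromagnetic case, odd $M$

Let $n_e$ and $n_o$ be the even and odd occupations, and give $k=(n_o-n_e)/2$ a sign. Its values are spaced by 2. The least modulated pattern has $k_0=\pm\frac12$ for $M\equiv\pm1\pmod4$, and the most modulated has $k_1=M/2$.

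As $U_2\to0$, the only singular terms in (12) are those whose middle state has the original occupations and excited spins. Disconnected processes cancel as usual, and all remaining terms are $O(U_0^{-3})$ per bond.

Let $Q_i$ be the symmetric traceless part of $a^\dagger_{i\alpha}a_{i\beta}$. Then

$$
\sum_{\alpha\beta}a^\dagger_{i\alpha}a_{i\beta}a^\dagger_{j\beta}a_{j\alpha}=\tfrac13n_in_j+\mathrm{tr}\,Q_iQ_j+\tfrac12\mathbf S_i\cdot\mathbf S_j\qquad(i\ne j),
$$

$$
\mathrm{tr}\,Q^2=\tfrac23n(n+3)-\tfrac12S(S+1).
$$

One end of each bond is a singlet. To leading order in $U_2$, the singular states are therefore reached by the operator $(2/D)\sum_{\langle ij\rangle}\mathrm{tr}\,Q_iQ_j$.

The singlet site is raised to spin 2, with weight $\frac{2}{15}n_e(n_e+3)$ for each of the five components of $Q$. The odd site has two possibilities.

- **It keeps spin 1**, and the total excitation energy is $3U_2$. Here $Q$ acts as $\frac{2n_o+3}{5}q$, where $q$ is the one-atom quadrupole and $\mathrm{tr}\,q^2=5/3$. The factor follows from the Wigner-Eckart theorem and Eq. (2), which gives $\langle a_z^\dagger a_z\rangle=(3n_o+2)/5$ at $S=1$, $S^z=0$.
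- **It is raised to spin 3**, and the total excitation energy is $8U_2$. This channel carries the rest of $\mathrm{tr}\,Q^2$, namely $\frac25(n_o-1)(n_o+4)$.

Amplitudes from different neighbours add coherently only in the first channel. The singular coefficient of $t^4$ in $K_p$ is thus

$$
-\frac{8n_e(n_e+3)}{15D^2U_2}\sum_{i}\left[\frac{(2n_o+3)^2}{75}\,\mathrm{tr}\Big(\sum_{j\sim i}q_j\Big)^2+\frac{z}{20}(n_o-1)(n_o+4)\right],\tag{18}
$$

where $i$ runs over the singlet sites.

The same spin operator appears for every pattern. Let $\omega$ be the largest eigenvalue of $\sum_i\mathrm{tr}(\sum_{j\sim i}q_j)^2$ per bond as $L\to\infty$. The product state with all $S^z=0$ has $\langle\mathrm{tr}\,q_jq_l\rangle=2/3$ for $j\ne l$, which gives a lower bound. For an upper bound, let $\Pi_{jl}\le1$ exchange two spins. Then

$$
\mathrm{tr}\Big(\sum_jq_j\Big)^2=3z+\sum_{j\ne l}\Pi_{jl}-\frac{z^2}{3}-\frac12\Big(\sum_j\mathbf S_j\Big)^2\le\frac23z(z+3).
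$$

Hence

$$
\frac{2z+3}{3}\le\omega\le\frac{2z+6}{3}.\tag{19}
$$

The lowest eigenvalue of (18) per bond is $-Jn_e(n_e+3)[n_o(n_o+3)+\rho]$, where

$$
J=\frac{2(16\omega+15)}{1125D^2U_2},\qquad\rho=\frac{12(3\omega-5)}{16\omega+15}.
$$

Modulo constant and $k^2$ terms, this gives

$$
\mathcal G(k)=J(-k^4+\lambda k)+O(U_0^{-3}),\qquad\lambda=(M+3)\rho .\tag{20}
$$

Uncorrelated spins would give $\omega=5/3$ and $\lambda=0$. The linear term is therefore due entirely to nematic correlations. From (19),

$$
\tfrac{216}{221}\le\rho\le\tfrac{324}{269}\quad(\text{square}),\qquad\tfrac{24}{19}\le\rho\le\tfrac{52}{37}\quad(\text{cubic}).\tag{21}
$$

Plotted against $k^2$, the function $-k^4+\lambda k$ exceeds its chord from $k_0$ to $k_1$ by

$$
(k-k_0)(k_1-k)\left[(k+k_0)(k+k_1)+\frac{\lambda}{k_0+k_1}\right].
$$

Intermediate positive $k$ lie above the chord. An intermediate negative $k$ lies below it exactly when

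$$
\lambda>(k_0+k_1)(|k|-k_0)(k_1-|k|).\tag{22}
$$

For $M=3$ there is no intermediate pattern. The remaining cases follow from (21).

- **$M=5$.** For $k=-3/2$ the right side of (22) is 3, while $\lambda>7.8$.
- **$M=7$.** For $k=-5/2$ it is 9, while $\lambda>9.7$.
- **$M=9$.** For both $k=-3/2$ and $k=-7/2$ it is 15. On the square lattice $\lambda<14.5$, and on the cubic lattice $\lambda>15.1$. In the latter case the successive slopes $-\frac52-\lambda$, $-\frac{29}2-\frac\lambda5$ and $-\frac{65}2+\lambda$ increase, so both patterns are vertices.
- **$M\ge11$.** The right side is at least $(M+1)(M-3)/4$, which exceeds $\frac{52}{37}(M+3)\ge\lambda$.

All these inequalities are strict. Since $J$ diverges as $U_2\to0$, the remainder in (20) cannot change the hull for small $U_2/U_0$. This proves (c).

To leading order in $t$ and $U_2/U_0$, the widths in $V$ are the following.

| Phase | DW(4,1) | DW(6,1) | DW(6,3) | DW(8,1) |
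|---|---|---|---|---|
| $\Delta V/(Jt^4)$ | $2\lambda-6$ | $\frac43\lambda-12$ | $\frac45\lambda-12$ | $\frac65\lambda-18$ |

### Ferromagnetic case on the honeycomb lattice

There are no squares, so Eq. (17) has no cross terms. We have $\nu=1$ and $\Delta=D=2V^0$. Two hops in the same direction on one bond cost $4D$, so a single bond contributes

$$
\frac4D-\frac2{4D}=\frac{7}{2D}.
$$

Hops on two distinct bonds have energy $2D\pm V^0$ if the bonds share a site or are joined by a third bond. Otherwise they do not interact and contribute zero. There are two pairs of the first kind and four of the second per bond. Each contributes

$$
\frac8D-\frac{8}{2D+V^0}-\frac{8}{2D-V^0}=-\frac{8}{15D}.
$$

Therefore

$$
c_4=\frac1{D^3}\Big(\frac72-\frac{16}5\Big)=\frac{81}{80U^3}>0 .
$$

Now $\mathcal G$ is strictly convex in $k^2$, and every pattern is a vertex of the hull. The slopes on the two sides of an intermediate $k$ differ by $4c_4k$, which gives (7). This completes the proof of the theorem. ∎

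## IV. CONCLUSION

We have established how Mott lobes give way to density waves in the spin-1 extended Bose-Hubbard model at small hopping. The phases have long range occupation order, and all transitions between patterns are first order. The even AF lobes disappear at $zV=U_0+z\chi t^2+O(t^4)$, which corrects the threshold of Ref. [5].

Fourth order tunnelling decides whether intermediate phases appear. On the square and cubic lattices nematic correlations produce a finite list of them, with widths of order $t^4/(U_0^2U_2)$. For ferromagnetic or spinless atoms, the honeycomb lattice supports a complete staircase that hypercubic lattices lack. None of these intermediate phases occupies an interval of $V$ in single-site mean field theory.

The allowed range of $t$ depends on the couplings and the filling, and we have not made it explicit. Part (c) also requires small $U_2/U_0$, and we have not shown that the sodium value of about 0.03 is small enough. The theorem concerns occupation order and local spin. It makes no claim about the charge gap, long range nematic order or the supersolid region.
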